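\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\FEt}{\mathsf{FEt}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
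\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}

\title{Henselian pairs that do not lift \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F20; secondary 13J15, 13F40, 14F35}
\keywords{Henselian pairs, proper base change, formal gluing, Lefschetz theorems}

\begin{document}
\begin{abstract}
We construct henselian pairs $(X,Z)$, with $X$ regular and excellent and $Z$ smooth and projective, such that the finite \'etale covers of $Z$ do not lift to $X$. This gives a negative answer to a question from EGA~IV and SGA~4. For every $n$, we also construct a pair whose \'etale cohomology agrees for all torsion sheaves in degrees at most $n$, but not in degree $n+1$.
\end{abstract}
\maketitle

\section{Introduction}
Let $Z$ be a closed subspace of a topological space $X$. When $Z$ is a deformation retract of $X$, the two spaces have the same connected components, the same covering spaces and the same cohomology. Schemes rarely admit such retractions, and in the \'etale topology their role is played by Hensel's lemma. The usual formulation \cite[18.5.5]{EGA} retains only the statement about connected components, but demands it of every finite $X$-scheme.

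\begin{definition}
Let $X$ be a quasi-compact and quasi-separated scheme and let $Z\subseteq X$ be a closed subscheme. The pair $(X,Z)$ is \emph{henselian} if, for every finite morphism $X'\to X$, restriction is a bijection from the open and closed subsets of $X'$ to those of $Z\times_X X'$. It is \emph{$n$-henselian} if
\[
H^q(X,\cF)\to H^q(Z,\cF|_Z)
\]
is bijective for every $q\le n$ and every \'etale sheaf $\cF$ of torsion abelian groups on $X$.
\end{definition}

A pair is henselian if and only if it is $0$-henselian \cite[XII, 6.5]{SGA4}; compare also \cite[App.~A]{Ryd}. Write $\FEt(X)$ for the category of finite \'etale $X$-schemes. The following question goes back to \cite[18.5.16(i)]{EGA} and \cite[XII, 6.13]{SGA4}. We give it in the form of \cite[Question~2]{Pip}.

\begin{question}\label{Q:main}
Let $(X,Z)$ be a henselian pair.
\begin{enumerate}
\item[(a)] Is $\FEt(X)\to\FEt(Z)$ an equivalence?
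\item[(b)] Is $(X,Z)$ $n$-henselian for every $n$?
\end{enumerate}
\end{question}

The answer is yes when $X$ is proper over a henselian local ring and $Z$ is the closed fiber. This is the proper base change theorem \cite[XII]{SGA4}. It is also yes when $X$ is affine: part (a) is due to Gruson \cite{Gru} and Elkik \cite{Elk}, and part (b) to Gabber \cite{Gab} and Huber \cite{Hub}. Gabber extended (b) to schemes that are proper over an affine henselian pair \cite[Cor.~1]{Gab}. Pippi \cite{Pip} settled both parts when $X$ is proper over a noetherian ring and $Z$ is defined by an ideal of that ring. The general question appears to have remained open. We show that both parts have a negative answer, already for regular excellent surfaces.

Throughout the article, $R$ is a complete discrete valuation ring with uniformizer $t$, fraction field $E$ and algebraically closed residue field $k$. We assume that $k$ is countable or has characteristic zero. Thus $R$ may be $\C[[t]]$, $\ov{\mathbb{F}}_p[[t]]$ or $W(\ov{\mathbb{F}}_p)$.

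\begin{maintheorem}\label{MT:pi1}
Let $Y$ be a smooth projective $R$-scheme with geometrically connected fibers of dimension $d\ge 1$, and let $Z$ be its special fiber. Then $Z$ is an effective Cartier divisor in a regular integral noetherian scheme $X$ of dimension $d+1$ such that
\begin{enumerate}
\item $(X,Z)$ is a henselian pair;
\item $X$ is simply connected;
\item $X$ and $Y$ have the same formal completion along $Z$; and
\item $X$ has an ample line bundle, and is excellent if $E$ has characteristic zero.
\end{enumerate}
\end{maintheorem}

Taking $Y=Z\times_k\Spec k[[t]]$, we see that every smooth connected projective variety of positive dimension over $k$ occurs. If $Z$ is a curve of positive genus, then no non-trivial connected \'etale cover of $Z$ lifts to the surface $X$. Moreover, $H^1(X,\Z/\ell)=0$ and $H^1(Z,\Z/\ell)\ne 0$ for every prime $\ell$ invertible in $k$.

One might hope to repair Question~\ref{Q:main} by assuming agreement in a few more degrees. Our second result shows that no fixed number of degrees is enough.

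\begin{maintheorem}\label{MT:degree}
Assume that $E$ has characteristic zero and that $3$ is invertible in $k$. Let $n\ge 0$ and let $Z$ be the Fermat cubic hypersurface of dimension $n+1$ over $k$. Then $Z$ is an effective Cartier divisor in a regular excellent scheme $X$ with an ample line bundle such that
\begin{enumerate}
\item $(X,Z)$ is $n$-henselian;
\item if $n\ge 1$, then $\FEt(X')\to\FEt(Z\times_X X')$ is an equivalence for every finite morphism $X'\to X$; and
\item $H^{n+1}(X,\Z/\ell)\to H^{n+1}(Z,\Z/\ell)$ is not surjective for any prime $\ell$ invertible in $k$.
\end{enumerate}
\end{maintheorem}

In particular, part (a) of Question~\ref{Q:main}, even when imposed on all finite $X$-schemes, does not imply part (b). The dimension of $Z$ in Theorem~\ref{MT:degree} cannot be lowered. This is the content of the next result, which uses only the familiar passage to absolute integral closures found in \cite{Gab,Hub}.

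\begin{maintheorem}\label{MT:sharp}
Let $X$ be a noetherian scheme and let $Z\subseteq X$ be a closed subscheme of dimension at most $n$. If $(X,Z)$ is $n$-henselian, then it is $m$-henselian for every $m$.
\end{maintheorem}

To prove Theorems~\ref{MT:pi1} and~\ref{MT:degree}, we shrink the function field of $Y$ in such a way that the closed subschemes of the resulting scheme, other than the scheme itself, are still closed subschemes of $Y$.

\begin{maintheorem}\label{MT:construction}
Let $Y\subseteq\PP^r_R$ be as in Theorem~\ref{MT:pi1}. Fix a hyperplane not containing $Y$, and let $\ov V$ be its complement in the geometric generic fiber of $Y$. There is a regular integral noetherian scheme $X$ and an affine faithfully flat morphism $f\colon Y\to X$ such that
\begin{enumerate}
\item $f$ is an isomorphism over every closed subscheme $T\ne X$;
\item $t$ lies in the subring $\Gamma(X,\cO_X)$ of $\Gamma(Y,\cO_Y)$;
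\item $X$ has an ample line bundle, and is excellent if $E$ has characteristic zero; and
\item the geometric generic fiber $\Phi$ of $f$ admits a $Y$-morphism $\Phi\to\ov V$ that is Lefschetz (Definition~\ref{D:lefschetz}). In particular, for $\ell$ invertible in $E$, the map $H^q(\ov V,\Z/\ell)\to H^q(\Phi,\Z/\ell)$ is bijective for $q<d$ and injective for $q=d$.
\end{enumerate}
\end{maintheorem}

By (1), the morphism $f$ and any non-empty open subset of $X$ form a flat Mayer--Vietoris square in the sense of Hall and Rydh \cite{HR}. Formal gluing then shows that $\Phi$ carries the entire difference between the \'etale topologies of $X$ and $Y$.

Loepp and Rotthaus \cite{LR} constructed excellent local rings that have property (1) with respect to their completions. They used the transfinite method of Heitmann \cite{Hei93,Hei94}, and so do we. The new ingredient is (4). We arrange that each function adjoined in the recursion replaces $\Phi$ by a generic hyperplane section, so that the topology of $\Phi$ is controlled by Deligne's weak Lefschetz theorem.

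\begin{remark}
Every closed subscheme $T\ne X$ in Theorem~\ref{MT:construction} is projective over $R$. Hence Question~\ref{Q:main} has a positive answer for all the pairs $(T,T\cap Z)$, and the counterexamples are minimal for noetherian induction. When $E$ has positive characteristic, we do not claim that $X$ is excellent. Excellent examples with $Z$ in characteristic $p$ are obtained from $R=W(\ov{\mathbb{F}}_p)$.
\end{remark}

\subsection*{Overview}
Section~\ref{S:prelim} collects three lemmas, on subrings, on fields of constants and on generic hyperplanes. In Section~\ref{S:gluing} we use formal gluing to reduce the comparison of $X$ and $Y$ to the geometric generic fiber. In Section~\ref{S:fields} we study how this fiber changes when one function is adjoined, and in Section~\ref{S:construction} we iterate that step to prove Theorem~\ref{MT:construction}. Theorems~\ref{MT:pi1}, \ref{MT:degree} and~\ref{MT:sharp} are proved in Section~\ref{S:henselian}.

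\section{Preliminaries}\label{S:prelim}
Sheaves and cohomology are \'etale unless stated otherwise, and $K^s$ denotes a separable closure of a field $K$. We freely use that cohomology and finite \'etale covers are compatible with cofiltered limits of quasi-compact and quasi-separated schemes along affine morphisms. We also use two invariance properties for such schemes. Cohomology with torsion coefficients prime to the characteristic is unchanged by an extension of separably closed base fields \cite[XVI, 1.6]{SGA4}. In characteristic zero, so is the category of finite \'etale covers \cite[XIII, 4.6]{SGA1}.

Our first lemma is the algebraic mechanism behind constructions such as \cite{LR}.

\begin{lemma}\label{L:subring}
Let $C$ be a noetherian domain and let $B\subseteq C$ be a subring with fraction field $K$. Assume that $B=K\cap C$ and that $C=B+gC$ for every non-zero $g\in B$.
\begin{enumerate}
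\item The map $B\to C$ is faithfully flat, and $B/I\to C/IC$ is an isomorphism for every non-zero ideal $I\subseteq B$.
\item The ring $B$ is noetherian. It is regular if $C$ is regular.
\item If $C$ is regular and excellent and $K$ has characteristic zero, then $B$ is excellent.
\end{enumerate}
\end{lemma}
\begin{proof}
The two assumptions say that the $B$-module $Q=C/B$ is torsion-free and divisible. Thus $Q$ is a $K$-vector space, and so is flat over $B$. It follows that $C$ is flat over $B$ and that
\[
0\to B/I\to C/IC\to Q/IQ\to 0
\]
is exact for every ideal $I$. This gives faithful flatness. Since $Q=IQ$ when $I\ne0$, we obtain (1). Claim (2) follows by faithfully flat descent.

For (3), the regular ring $B$ is universally catenary. If $\mathfrak p\ne0$ is a prime of $B$, then $B/\mathfrak p=C/\mathfrak pC$ is excellent. Hence the formal fibers of the local rings of $B$ over non-zero primes are geometrically regular. The formal fibers over the zero ideal are localizations of complete regular local rings. They are therefore regular, and geometrically regular because $K$ has characteristic zero. Finally, by \cite[6.12.4]{EGA}, openness of regular loci can be tested on finite generically purely inseparable extensions of the domains $B/\mathfrak p$. For $\mathfrak p\neq0$ the test is met by excellence. For $\mathfrak p=0$ it is met because $B$ is regular and $K$ is perfect.
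\end{proof}

The next lemma is the only place where the size of $k$ matters.

\begin{lemma}\label{L:constants}
There is a countable subfield $E_0\subseteq E$ containing $t$ such that $E\otimes_{E_0}E_0^s$ is a separable closure of $E$.
\end{lemma}
\begin{proof}
Choose a countable subfield of $E$ containing $t$. If $k$ is countable, choose it to be dense. Let $E_0$ be its algebraic closure in $E$. Then $E$ and $E_0^s$ are linearly disjoint over $E_0$, so $E\otimes_{E_0}E_0^s$ is a subfield of $E^s$. If $k$ is countable, it equals $E^s$ by Krasner's lemma. If $k$ has characteristic zero, it equals $E^s$ because $E^s=\bigcup_m E(t^{1/m})$.
\end{proof}

We will need the weak Lefschetz theorem for varieties that are not proper. Part (1) below is due to Deligne (see \cite[\S3.4]{Kat}). We recall its short proof in the form that we use.

\begin{lemma}\label{L:hyperplane}
Let $F$ be a field, let $W$ be a smooth affine $F$-scheme of pure dimension $d+1$, and let
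\[
\pi=(m_1,\dots,m_r,z)\colon W\to\A^{r+1}_F
\]
be quasi-finite. Let $F'\supseteq F$ be a separably closed field and let $c_0,\dots,c_r\in F'$ be algebraically independent over $F$. Let $W_c\subseteq W_{F'}$ be the subscheme defined by $z=c_0+c_1m_1+\dots+c_rm_r$.
\begin{enumerate}
\item For every prime $\ell$ invertible in $F$, the map $H^q(W_{F'},\Z/\ell)\to H^q(W_c,\Z/\ell)$ is bijective for $q<d$ and injective for $q=d$.
\item If $F$ has characteristic zero and $d\ge2$, then $\FEt(W_{F'})\to\FEt(W_c)$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $F'=F(c_0,\dots,c_r)^s$. Regard $\pi$ as a morphism to $P=\PP^{r+1}_F$. It is affine and quasi-finite, so $M=\R\pi_*\Z/\ell[d+1]$ is perverse \cite[4.1.3]{BBD}. Let $H\subseteq P_{F'}$ be the hyperplane with $\pi^{-1}(H)=W_c$. It is the geometric generic fiber of the universal hyperplane over the dual projective space, and the universal hyperplane is smooth over $P$. Thus $H\to P$ and $P_{F'}\to P$ are limits of smooth morphisms. By smooth base change, $\RG(W_{F'},\Z/\ell)\to\RG(W_c,\Z/\ell)$ is identified with
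\[
\RG(P_{F'},M)[-d-1]\to\RG(H,M)[-d-1].
\]
The fiber of this map is $\RG_c(P_{F'}\smallsetminus H,M)[-d-1]$. It lies in degrees at least $d+1$ by Artin's vanishing theorem \cite[4.1.2]{BBD}, and (1) follows.

For (2), we may assume that $F$ is a finitely generated subfield of $\C$ and that $F'=\C$. The assertion does not depend on the choice of the algebraically independent tuple $c\in\C^{r+1}$, and such tuples are Zariski dense. We may therefore assume that the hyperplane is general. The Lefschetz theorem of Goresky and MacPherson for a quasi-finite map \cite[II.1.2]{GM} says that the pair $(W(\C),W_c(\C))$ is then $d$-connected. As $d\geq2$, the inclusion is bijective on $\pi_0$ and on $\pi_1$. We conclude by Riemann's existence theorem.
\end{proof}

\section{Gluing at the generic point}\label{S:gluing}
This section treats morphisms that satisfy condition (1) of Theorem~\ref{MT:construction}.

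\begin{notation}\label{N:gluing}
Let $X$ be an integral noetherian scheme with generic point $\eta=\Spec K$. Let $f\colon Y\to X$ be an affine faithfully flat morphism of noetherian schemes that is an isomorphism over every closed subscheme $T\ne X$. We write $Y_\eta$ for the generic fiber of $f$ and $\Phi=Y_\eta\otimes_KK^s$ for the geometric generic fiber.
\end{notation}

We use two results on formal gluing. The first is the rigidity theorem of Gabber and Fujiwara \cite[Cor.~6.6.4]{Fuj}. Let $A\to A'$ be a homomorphism of noetherian rings and let $I\subseteq A$ be an ideal such that $(A,I)$ and $(A',IA')$ are henselian pairs with the same completion. Then every torsion sheaf on $\Spec A\smallsetminus V(I)$ has the same cohomology as its pull-back to $\Spec A'\smallsetminus V(IA')$.

The second is the gluing theorem of Hall and Rydh \cite[Thm.~C]{HR}. Let $U\subseteq S$ be a quasi-compact open immersion, and let $S'\to S$ become an isomorphism after every base change whose image is disjoint from $U$. Then the category of \'etale algebraic spaces over $S$ is the fiber product of the corresponding categories for $S'$ and $U$ over that for $S'\times_SU$.

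\begin{proposition}\label{P:gluing}
Let $f\colon Y\to X$ be as in Notation~\ref{N:gluing}.
\begin{enumerate}
\item For every torsion sheaf $\cF$ on $X$, the square
\[
\xymatrix{\RG(X,\cF)\ar[r]\ar[d]&\RG(Y,f^*\cF)\ar[d]\\
\RG(\eta,\cF|_\eta)\ar[r]&\RG(Y_\eta,\cF|_{Y_\eta})}
\]
is homotopy cartesian.
\item For every finite morphism $X'\to X$, with $Y'=Y\times_XX'$, the functor
\[
\FEt(X')\to\FEt(Y')\times_{\FEt(Y'_\eta)}\FEt(X'_\eta)
\]
is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $j\colon U\to X$ be a non-empty affine open subset with complement $T$, and let $j'\colon f^{-1}(U)\to Y$ be its pull-back. It is enough to prove both claims with $U$ in place of $\eta$, since we can then pass to the limit over $U$.

The morphism $f$ is an isomorphism over every infinitesimal neighborhood of $T$. At a geometric point of $T$, the strict henselizations of $X$ and $Y$ therefore have the same completion along the ideal of $T$. By the rigidity theorem,
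\[
f^*\R j_*j^*\cF\to\R j'_*j'^*f^*\cF
\]
is an isomorphism. Let $\mathcal N$ be the fiber of $\cF\to\R j_*j^*\cF$. Then $f^*\mathcal N$ is the fiber of $f^*\cF\to\R j'_*j'^*f^*\cF$. These two complexes are supported on $T\cong f^{-1}(T)$, so $\RG(X,\mathcal N)\cong\RG(Y,f^*\mathcal N)$. This proves (1).

A morphism from an affine scheme to $X$ with image in $T$ factors through an infinitesimal neighborhood of $T$. Hence the theorem of Hall and Rydh applies to $Y'\to X'$ and $U\times_XX'\subseteq X'$. Finiteness descends along the affine faithfully flat morphism $Y'\to X'$, and (2) follows.
\end{proof}

Combined with proper base change, this gives a criterion in terms of $\Phi$ alone.

\begin{corollary}\label{C:criterion}
In the situation of Notation~\ref{N:gluing}, assume that $Y$ is proper over $R$ and that $t$ is a non-zero element of $\Gamma(X,\cO_X)$. Identify the special fiber $Z$ of $Y$ with $V(t)\subseteq X$. Assume that $\Phi$ is connected.
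\begin{enumerate}
\item The pair $(X,Z)$ is henselian.
\item If $H^q(\Phi,\Z/\ell)=0$ for $0<q\le n$ and all primes $\ell$, then $(X,Z)$ is $n$-henselian.
\item If $\Phi$ is simply connected, then $\FEt(X')\to\FEt(Z\times_XX')$ is an equivalence for every finite morphism $X'\to X$.
\end{enumerate}
\end{corollary}
\begin{proof}
Claim (1) is the case $n=0$ of (2). For (2), let $\cF$ be a torsion sheaf on $X$, let $M$ be its stalk at $\Spec K^s$, and let $G=\Gal(K^s/K)$. The lower row in Proposition~\ref{P:gluing}(1) is obtained by applying $\RG(G,-)$ to $M\to\RG(\Phi,M)$. The cone of the latter map lies in degrees at least $n+1$. Indeed, this is the hypothesis when $M=\Z/\ell$, and the general case follows by extensions and filtered colimits. Hence the cone of $\RG(X,\cF)\to\RG(Y,f^*\cF)$ also lies in degrees at least $n+1$. By proper base change, $\RG(Y,f^*\cF)=\RG(Z,\cF|_Z)$. This proves (2).

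For (3), the reduction of $X'_\eta$ is a finite disjoint union of spectra of finite extensions of $K$. Every geometric fiber of $Y'_\eta\to X'_\eta$ is universally homeomorphic to $\Phi$. Thus $\FEt(X'_\eta)\to\FEt(Y'_\eta)$ is an equivalence by the homotopy exact sequence \cite[IX, 6.1]{SGA1}. By Proposition~\ref{P:gluing}(2), so is $\FEt(X')\to\FEt(Y')$. Finally, $Y'$ is proper over $R$ with special fiber $Z\times_XX'$, so $\FEt(Y')\cong\FEt(Z\times_XX')$ \cite[X, 2.1]{SGA1}.
\end{proof}

\section{Adjoining generic functions}\label{S:fields}
We now fix $Y\subseteq\PP^r_R$ as in Theorem~\ref{MT:construction}, and attach a geometric generic fiber to suitable subfields of its function field.

\begin{notation}
Choose homogeneous coordinates $e_0,\dots,e_r$ such that the given hyperplane is $e_0=0$, and put $m_j=e_j/e_0$. In particular, $m_0=1$. Let $L$ be the function field of $Y$, and let $C\subseteq L$ be the coordinate ring of the open subset $e_0\ne0$. Put $V=\Spec C[1/t]$. This is a closed subscheme of $\A^r_E$ with coordinates $m_1,\dots,m_r$, and $\ov V=V\otimes_EE^s$. Separable closures of subfields of $L$ are taken in one algebraic closure of $L$. We fix $E_0$ as in Lemma~\ref{L:constants}, and let $\kappa$ be the cardinality of $E$. It is uncountable, and it is also the cardinality of $L$.
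\end{notation}

\begin{definition}
A field $K$ with $E_0\subseteq K\subseteq L$ is \emph{admissible} if $K=\Frac(K\cap C)$. In that case we let $A_K$ be the subring of $L$ generated by $C$ and $K$, which is the localization of $C$ at the non-zero elements of $K\cap C$. We put
\[
\Phi_K=\Spec(A_K\otimes_KK^s).
\]
\end{definition}

An inclusion $K\subseteq K'$ of admissible fields induces a $Y$-morphism $\Phi_{K'}\to\Phi_K$. A directed union $K=\bigcup K_\alpha$ of admissible fields is admissible, and $\Phi_K=\varprojlim\Phi_{K_\alpha}$. The field $E_0$ is admissible and $A_{E_0}=C[1/t]$. Therefore Lemma~\ref{L:constants} gives
\begin{equation}\label{E:start}
\Phi_{E_0}=\ov V.
\end{equation}

The following property is the one that we will propagate.

\begin{definition}\label{D:lefschetz}
A morphism $\Phi'\to\Phi$ of affine schemes over $Y$ is \emph{Lefschetz} if it satisfies the following two conditions.
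\begin{enumerate}
\item[(L1)] For every finite \'etale morphism $Y'\to Y$ and every prime $\ell$ invertible in $E$, the map
\[
H^q(\Phi\times_YY',\Z/\ell)\to H^q(\Phi'\times_YY',\Z/\ell)
\]
is bijective for $q<d$ and injective for $q=d$.
\item[(L2)] If $E$ has characteristic zero and $d\ge2$, then $\FEt(\Phi)\to\FEt(\Phi')$ is an equivalence.
\end{enumerate}
\end{definition}

Lefschetz morphisms are stable under composition and cofiltered limits, and hence under transfinite composition. Up to isomorphism, only countably many $Y'$ occur in (L1). Indeed, $\pi_1(Y)=\pi_1(Z)$ is topologically finitely generated \cite[X, 2.1 and 2.9]{SGA1}.

The next proposition is the key step of the article. It allows us to adjoin a function with a prescribed residue modulo $g$, while keeping control of $\Phi_K$.

\begin{proposition}\label{P:step}
Let $K$ be an admissible field of cardinality less than $\kappa$. Let $b\in A_K$ and $g\in K^\times$. There exist $c_0,\dots,c_r\in R$ such that the element
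\[
h=b+g\sum_{j=0}^rc_jm_j
\]
is transcendental over $K$, the field $K(h)$ is admissible, and $\Phi_{K(h)}\to\Phi_K$ is Lefschetz.
\end{proposition}
\begin{proof}
Put $S=(K\cap C)\smallsetminus\{0\}$. We first choose a field of definition. There is a field $E_1$, with $E_0\subseteq E_1\subseteq E$ and of cardinality less than $\kappa$, such that
\begin{enumerate}
\item[(i)] $V=V_1\otimes_{E_1}E$ for a closed subscheme $V_1=\Spec A_1$ of $\A^r_{E_1}$;
\item[(ii)] for every finite \'etale morphism $Y'\to Y$, the cover $V\times_YY'$ of $V$ descends to a finite \'etale cover of $V_1$; and
\item[(iii)] the subring $A_1$ of $C[1/t]$ contains $S$, and $b\in S^{-1}A_1$.
\end{enumerate}
Indeed, these conditions involve at most $|K|$ elements of $E$. We then have $K\subseteq S^{-1}A_1$ and
\begin{equation}\label{E:descent}
A_K=S^{-1}A_1\otimes_{E_1}E.
\end{equation}

Since $E_1$ has cardinality less than $\kappa$ and contains $t$, we can choose $c_0,\dots,c_r\in R$ that are algebraically independent over $E_1$. By \eqref{E:descent}, they are algebraically independent over $\Frac A_1$. The element $h$ is a non-constant linear polynomial in the $c_j$ over $\Frac A_1$, so it is transcendental over $K$. As $h\in A_K$, there is an $s\in S$ with $sh\in C$. It follows that $K(h)$ is admissible.

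Next we describe $\Phi_{K(h)}$ as a hypersurface. Put $\Omega=K(h)^s$ and
\[
\Psi=\Spec(A_K\otimes_K\Omega)=\Phi_K\otimes_{K^s}\Omega.
\]
The projection $\Psi\to\Phi_K$ is Lefschetz, because it is obtained by extending a separably closed base field. Write $T$ for the function $1\otimes h$ on $\Psi$, and write $a$ for $a\otimes1$ when $a\in A_K$. The ring $A_{K(h)}$ is the localization of $A_K$ at the non-zero elements of $K[h]$. Hence
\[
A_{K(h)}\otimes_{K(h)}\Omega=A_K\otimes_{K[h]}\Omega=(A_K\otimes_K\Omega)/(T-h).
\]
In terms of $z=(T-b)/g$, this says that $\Phi_{K(h)}$ is the closed subscheme of $\Psi$ defined by
\begin{equation}\label{E:hyperplane}
z=c_0+c_1m_1+\dots+c_rm_r.
\end{equation}
It remains to prove that $\Phi_{K(h)}\to\Psi$ is Lefschetz.

For this, we show that $\Psi$ is defined over a field over which the $c_j$ are still algebraically independent. Let $F=E_1\otimes_{E_0}E_0^s$. By Lemma~\ref{L:constants}, $F$ is a subfield of $E^s$, algebraic over $E_1$, and $E\otimes_{E_1}F=E^s$. The ring
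\[
D=S^{-1}A_1\otimes_K\Omega
\]
is an $F$-algebra, through $E_1\subseteq A_1$ and $E_0^s\subseteq\Omega$. By \eqref{E:descent}, we have $\Psi=\Spec(D\otimes_FE^s)$.

Choose $s\in S$ such that $b$, $g$ and $g^{-1}$ lie in $A_1[1/s]$, and put $A_2=A_1[1/s]\otimes_{E_1}F$. The field $\Omega$ is a separable closure of $K(T)$, so it is ind-\'etale over the polynomial ring $K[T]$. Thus $D$ is ind-\'etale over $A_1[T]$. The ring $A_2[T]$ is also ind-\'etale over $A_1[T]$, so $D$ is ind-\'etale over $A_2[T]=A_2[z]$. We may therefore write
\[
\Spec D=\varprojlim_\lambda W_\lambda
\]
with each $W_\lambda$ affine and \'etale over $\Spec A_2[z]$. Each $W_\lambda$ is smooth over $F$ of pure dimension $d+1$. The morphism
\[
(m_1,\dots,m_r,z)\colon W_\lambda\to\A^{r+1}_F
\]
is an \'etale morphism followed by an immersion, so it is quasi-finite. The same statements hold for $W_\lambda\times_{V_1}V_1'$, where $V_1'\to V_1$ is any of the covers in (ii).

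Now apply Lemma~\ref{L:hyperplane} to these schemes, with $F'=E^s$. It shows that the inclusion of the subscheme \eqref{E:hyperplane} in $W_\lambda\otimes_FE^s$ is Lefschetz. The limit of these inclusions is $\Phi_{K(h)}\to\Psi$, which is therefore Lefschetz.
\end{proof}

\section{Descent to a subfield}\label{S:construction}
We keep the notation of Section~\ref{S:fields} and iterate Proposition~\ref{P:step}. The first few steps provide the affine charts of $X$.

Starting from $E_0$, apply Proposition~\ref{P:step} successively for $i=1,\dots,r$, with $b=m_i$ and $g=t$. This produces non-zero elements
\[
x_i=s_i/s_0\in C,\qquad\text{where}\quad s_0=e_0,\quad s_i=e_i+t\sum_{j=0}^rc_{ij}e_j,\quad c_{ij}\in R.
\]
Put $x_0=1$. The field $K_0=E_0(x_1,\dots,x_r)$ is countable and admissible. By \eqref{E:start}, the morphism $\Phi_{K_0}\to\ov V$ is Lefschetz.

Since $s_i\equiv e_i\pmod t$, the $s_i$ are homogeneous coordinates on $\PP^r_R$. Hence $Y$ is covered by the non-empty affine open subsets $Y_i=\Spec C_i$ defined by $s_i\neq0$. We have $C_0=C$ and $C_i\subseteq C[1/x_i]$.

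\begin{proposition}\label{P:field}
There is an admissible field $K\supseteq K_0$ such that $\Phi_K\to\ov V$ is Lefschetz and the rings $B_i=K\cap C_i$ satisfy
\[
C_i=B_i+gC_i\qquad\text{for every non-zero }g\in B_i.
\]
\end{proposition}
\begin{proof}
There are $\kappa$ triples $(i,b,g)$ with $0\le i\le r$, $b\in C_i$ and $0\ne g\in C_i$. List them as $(i_\alpha,b_\alpha,g_\alpha)_{\alpha<\kappa}$ so that every triple occurs $\kappa$ times. We define an increasing family of admissible fields $(K_\alpha)_{\alpha\le\kappa}$, starting with $K_0$, such that $|K_\alpha|\le\max(\aleph_0,|\alpha|)$ and $\Phi_{K_\alpha}\to\ov V$ is Lefschetz.

At a limit ordinal we take the union. Suppose that $\alpha<\kappa$ and that $K_\alpha$ has been defined, and write $(i,b,g)$ for the triple with index $\alpha$. If $g\notin K_\alpha$, put $K_{\alpha+1}=K_\alpha$. If $g\in K_\alpha$, note that $b\in C[1/x_i]\subseteq A_{K_\alpha}$ and $g/x_i\in K_\alpha^\times$. Proposition~\ref{P:step}, applied to these two elements, gives
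\[
h=b+\frac{g}{x_i}\sum_jc_jm_j=b+g\sum_jc_j\frac{e_j}{s_i}\in b+gC_i.
\]
We put $K_{\alpha+1}=K_\alpha(h)$.

Let $K=K_\kappa$. Given $b\in C_i$ and $0\ne g\in B_i$, choose $\beta<\kappa$ with $g\in K_\beta$. The triple $(i,b,g)$ occurs at some index $\alpha\ge\beta$. The element $h$ adjoined at that step lies in $K\cap C_i=B_i$ and is congruent to $b$ modulo $gC_i$.
\end{proof}

It remains to glue the rings $B_i$.

\begin{proof}[Proof of Theorem~\ref{MT:construction}]
Let $K$ and $B_i$ be as in Proposition~\ref{P:field}. For all $i$ and $j$, we have $x_j/x_i\in B_i$ and
\[
B_i[(x_j/x_i)^{-1}]=K\cap C_i[(x_j/x_i)^{-1}]=K\cap\Gamma(Y_i\cap Y_j,\cO_Y).
\]
The right-hand side is symmetric in $i$ and $j$. Hence the schemes $X_i=\Spec B_i$ glue to an integral scheme $X$. Its function field is $\Frac B_0=K$, because $K$ is admissible. The functions $x_i$ define an affine morphism $X\to\PP^r_\Z$, under which the $X_i$ are the inverse images of the standard open subsets. In particular, $X$ is separated and has an ample line bundle.

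The inclusions $B_i\subseteq C_i$ define a morphism $f\colon Y\to X$ with $f^{-1}(X_i)=Y_i$. Each $C_i$ is smooth over $R$, and hence regular and excellent. By Lemma~\ref{L:subring}, $f$ is faithfully flat and $X$ is regular and noetherian. The same lemma shows that $X$ is excellent if $E$ has characteristic zero. The ideal of a closed subscheme $T\neq X$ is non-zero on every $X_i$, so $f$ is an isomorphism over $T$ by Lemma~\ref{L:subring}(1). Also, $t\in K\cap C_i$ for every $i$. This proves (1), (2) and (3).

Finally, the generic fiber of $f$ is $\Spec(C\otimes_{B_0}K)=\Spec A_K$. The geometric generic fiber is therefore $\Phi_K$, and (4) holds by Proposition~\ref{P:field}.
\end{proof}

\section{\'Etale covers and cohomology of henselian pairs}\label{S:henselian}
We now deduce the remaining theorems from the introduction. In the first two proofs, $f\colon Y\to X$ is given by Theorem~\ref{MT:construction}, $K$ is the function field of $X$, and $\Phi$ is the geometric generic fiber of $f$. Both proofs compare the Lefschetz morphism $\Phi\to\ov V$ with the morphism $\Phi\to X$, which factors through $\Spec K^s$.

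\begin{proof}[Proof of Theorem~\ref{MT:pi1}]
Choose a projective embedding of $Y$ and a hyperplane not containing $Y$. The morphism $f$ is an isomorphism over $V(t^m)\subseteq X$ for every $m$. Thus $Z=V(t)$ is an effective Cartier divisor in $X$, and $X$ and $Y$ have the same completion along $Z$. Every point of $Y$ specializes to a point of $Z$. Since $f$ is surjective, the same is true of $X$. Comparing completed local rings at the points of $Z$ gives $\dim X=d+1$. This proves (3), and (4) is part of Theorem~\ref{MT:construction}.

The scheme $\ov V$ is irreducible and $d\geq1$, so $\Phi$ is connected by (L1). Hence $(X,Z)$ is henselian (Corollary~\ref{C:criterion}), which is (1).

For (2), let $X'\to X$ be a connected finite \'etale cover of degree $e\ge1$, and put $Y'=Y\times_XX'$. The special fiber $Z\times_XX'$ of $Y'$ is connected, because $(X,Z)$ is henselian. As $Y'$ is smooth and proper over $R$ and $k$ is algebraically closed, the geometric generic fiber of $Y'$ is connected, and hence irreducible. Thus $\ov V\times_YY'$ is connected. By (L1), so is $\Phi\times_YY'=\Phi\times_XX'$. But $\Phi\to X$ factors through $\Spec K^s$, so $\Phi\times_XX'$ is a disjoint union of $e$ copies of $\Phi$. It follows that $e=1$.
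\end{proof}

To postpone the failure to a higher degree, we take $\ov V$ to be highly connected.

\begin{proof}[Proof of Theorem~\ref{MT:degree}]
Put $d=n+1$. Let $Y\subseteq\PP^{d+1}_R$ be the smooth hypersurface
\[
e_0^3+e_1^3+\dots+e_{d+1}^3=0,
\]
and use the hyperplane $e_0=0$. Then $X$ is regular and excellent, has an ample line bundle, and contains $Z$ as the divisor $V(t)$.

The variety $\ov V$ is the base change to $E^s$ of the affine hypersurface $1+m_1^3+\dots+m_{d+1}^3=0$ over $\Q$. The complex points of this hypersurface have the homotopy type of a bouquet of $d$-spheres \cite[Thm.~6.5 and \S9]{Mil}. Hence $\ov V$ is connected, $H^q(\ov V,\Z/\ell)=0$ for $0<q<d$ and all primes $\ell$, and $\ov V$ is simply connected if $d\ge2$. Since $E$ has characteristic zero, (L1) and (L2) show that $\Phi$ has the same three properties. Claims (1) and (2) now follow from Corollary~\ref{C:criterion}.

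For (3), let $\ell$ be invertible in $k$, and take all cohomology with coefficients in $\Z/\ell$. Put $\ov Y=Y\otimes_RE^s$. Smooth and proper base change give
\[
H^d(Z)\cong H^d(Y)\cong H^d(\ov Y).
\]
A class in $H^d(X)$ restricts to zero on $\Phi$, because $\Phi\to X$ factors through $\Spec K^s$ and $d>0$. By (L1), the map $H^d(\ov V)\to H^d(\Phi)$ is injective. The image of $H^d(X)$ in $H^d(\ov Y)$ is therefore contained in the kernel of $H^d(\ov Y)\to H^d(\ov V)$.

The complement $\ov Y\smallsetminus\ov V$ is a smooth hypersurface of dimension $d-1$ in $\PP^d$. By the Gysin sequence, the kernel in question is a quotient of $H^{d-2}(\ov Y\smallsetminus\ov V)$. This group has dimension at most $1$ by the weak Lefschetz theorem. On the other hand, $\dim H^d(\ov Y)$ is at least the primitive Betti number of a smooth cubic of dimension $d$, which is
\[
\frac{2^{d+2}+2(-1)^d}{3}\ge2.
\]
Thus $H^d(X)\to H^d(Z)$ is not surjective.
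\end{proof}

We end by showing that these examples have the least possible dimension.

\begin{proof}[Proof of Theorem~\ref{MT:sharp}]
We show by induction on $q>n$ that $H^q(X,\cF)\to H^q(Z,\cF|_Z)$ is bijective for every torsion sheaf $\cF$. Both sides commute with filtered colimits, so we may assume that $\cF$ is constructible.

By \cite[IX, 2.14]{SGA4}, $\cF$ embeds in a finite direct sum of sheaves $\pi_{i*}M_i$, where $\pi_i\colon T_i\to X$ is finite, $T_i$ is integral and $M_i$ is a finite constant sheaf. Let $T_i^+$ be the normalization of $T_i$ in an algebraic closure of its function field, and let $\pi_i^+\colon T_i^+\to X$ be the induced integral morphism. Then $\cF$ embeds in $\cG=\bigoplus_i\pi^+_{i*}M_i$. Push-forward along an integral morphism is exact and commutes with base change, so
\[
H^q(X,\cG)=\bigoplus_iH^q(T_i^+,M_i)\quad\text{and}\quad H^q(Z,\cG|_Z)=\bigoplus_iH^q(T_i^+\times_XZ,M_i).
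\]
The local rings of $T_i^+$ and of its closed subschemes are strictly henselian. The groups on the right may therefore be computed in the Zariski topology. The first sum vanishes, because $T_i^+$ is irreducible and $q>0$. The second vanishes by Grothendieck's vanishing theorem, because $T_i^+\times_XZ$ is a limit of noetherian schemes of dimension at most $n<q$.

Consequently, $H^q(X,\cF)$ is the cokernel of $H^{q-1}(X,\cG)\to H^{q-1}(X,\cG/\cF)$, and likewise on $Z$. Restriction to $Z$ is bijective in degree $q-1$, by the hypothesis if $q=n+1$ and by induction otherwise. It is therefore bijective in degree $q$.
\end{proof}

\end{document}
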